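\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\eps}{\varepsilon}

\title{Fibering theorems without a closed 1-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The vector field dual to a nonsingular closed 1-form has no
contractible closed orbit, and neither does any $C^0$-close vector
field. We ask which closed manifolds carry a vector field with this
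property, or equivalently a time-orientable Lorentz metric without
contractible closed timelike curves. For a large class of fundamental
groups, including all nonelementary hyperbolic groups and all linear
groups that are not virtually solvable, we prove that in dimension at
least four the Euler characteristic is the only obstruction. For free
abelian fundamental groups, in dimension at least seven, we give a
necessary and sufficient condition on the Alexander polynomials.
\end{abstract}

For the flow dual to a closed 1-form, Hutchings and Lee
\cite{hl,hutchings} expressed the Reidemeister torsion of a manifold as
the product of two terms, one counting closed orbits and the other
counting flow lines between zeroes. If there are no zeroes, it follows
that the torsion has leading coefficient $\pm1$. This is one of the
obstructions to the existence of a nonsingular closed 1-form. In high
dimensions the full list is given by the fibering theorems of Farrell
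\cite{farrell} and Latour \cite{latour}.

The paper \cite{hutchings} ends by asking how far beyond closed 1-forms
this theory reaches. The basic dynamical consequence of the 1-form is
that a loop which nearly follows the flow cannot be contracted. We keep
only this property, call such vector fields \emph{causal}, and look for
the analogue of the fibering theorems. The answer depends sharply on
the fundamental group. For free abelian groups the torsion obstruction
survives in a weaker form, and we show that this form is the complete
obstruction. For groups with enough free subgroups nothing survives
except the Euler characteristic. In particular Novikov homology,
torsion, $L^2$-Betti numbers and the signature impose no restriction.

The results are stated in \S\ref{sec:results}. In \S\ref{sec:prep} we
construct a flow on a genus two handlebody, and in \S\ref{sec:remove}
we use it to remove the critical points of a Morse function.
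Section~\ref{sec:obstructions} derives the obstructions for amenable
and abelian groups, and \S\ref{sec:existence} proves the converse in
the abelian case. Section~\ref{sec:conclusion} lists the cases left
open. The algebra is collected in two appendices.

\section{Causal vector fields}
\label{sec:results}

\subsection{Setup and geometric definitions}

Throughout, $X$ is a closed connected smooth manifold of dimension
$n\ge3$, with fundamental group $\Gamma$ and universal cover
$\tilde X$. We fix an auxiliary Riemannian metric.

\begin{definition}
An {\bf $\eps$-loop} of a vector field $V$ is a smooth map
$c:\R/T\Z\to X$, with $T>0$, such that $|c'(t)-V_{c(t)}|\le\eps$ for
all $t$. We call $V$ {\bf causal} if, for some $\eps>0$, no
$\eps$-loop is nullhomotopic.
\end{definition}

The condition does not depend on the metric, and it is unaffected by
multiplying $V$ by a positive function. Constant loops are allowed, so
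a causal vector field has no zeroes, and its existence forces
$\chi(X)=0$. There are two other ways to read the definition.

\begin{proposition}
\begin{description}
\item{(a)} $V$ is causal if and only if it has a $C^0$-neighborhood in
which no vector field has a nullhomotopic closed orbit.
\item{(b)} $X$ has a causal vector field if and only if it has a
time-orientable Lorentz metric with no nullhomotopic closed timelike
curve. The metric can then be chosen so that $\tilde X$ is stably
causal.
\end{description}
\end{proposition}

\begin{proof}
(a) A closed orbit of a field within $\eps$ of $V$ is an $\eps$-loop.
Conversely, since $n\ge3$, a nullhomotopic $\eps$-loop can be perturbed
to an embedded loop $c$ with $|c'-V|<2\eps$. Extend $c'-V$ to a vector
field of norm less than $2\eps$ and add it to $V$.

(b) The $\eps$-loops of a timelike vector field are timelike for small
$\eps$. Conversely, take light cones of small aperture about a causal
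$V$. Every future directed closed causal curve can then be parametrized
as an $\eps$-loop. This stays true when the cones are widened slightly,
which is the definition of stable causality of $\tilde X$ \cite{ms}.
\end{proof}

\subsection{Two algebraic conditions}

Say that two elements of a group are a {\bf free pair} if they freely
generate a free subgroup of rank two.

\begin{definition}
\label{def:pingpong}
Generators $g_1,\ldots,g_m$ of $\Gamma$, with $m\ge2$, are
{\bf ping-pong generators} if for each $i\ge2$ there are
$a,b\in\langle g_1,\ldots,g_{i-1}\rangle$ such that $a$ and
$g_ibg_i^{-1}$ are a free pair.
\end{definition}

By Lemma~\ref{lem:pingpong}, such generators exist whenever $\Gamma$
has a linear quotient that is not virtually solvable, or acts on a
Gromov hyperbolic space with two independent loxodromic elements. The
second case includes nonelementary hyperbolic groups, acylindrically
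hyperbolic groups, and nontrivial free products other than
$\Z/2*\Z/2$.

Now suppose that $\Gamma=\Z^k$, and let $R=\Z[\Gamma]$ be the ring of
Laurent polynomials. For $0\ne s\in R$ and a homomorphism
$\phi:\Gamma\to\R$, the {\bf initial form} $\op{in}_\phi(s)$ is the sum
of the terms of $s$ on which $\phi$ is smallest.

\begin{definition}
\label{def:S}
The set $S$ of {\bf stepwise monic} polynomials is the smallest subset
of $R\setminus\{0\}$ such that:
\begin{description}
\item{(i)} $\pm\Gamma\subset S$;
\item{(ii)} if $s,s'\in S$ then $ss'\in S$;
\item{(iii)} if $\op{in}_\phi(s)\in S$ for some $\phi$, then $s\in S$.
\end{description}
\end{definition}

Divisors of elements of $S$ lie in $S$ (Lemma~\ref{lem:saturated}). So
membership is tested by a finite procedure: factor the polynomial, pass
to a proper face of the Newton polytope of each nonmonomial factor, and
repeat, trying to end with coefficients $\pm1$ only.

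The {\bf Alexander polynomial} $\Delta_j\in R$ is the order of the
$R$-module $H_j(\tilde X)$. It is nonzero exactly when this module is
torsion, and its prime factors then generate the height one primes in
the support of the module. When no $\Delta_j$ vanishes, their
alternating product is the Reidemeister torsion of $X$ \cite{turaev}.

\subsection{The main results and basic examples}

\noindent
{\bf Theorem A. } {\em Suppose that $n\ge4$ and that $\Gamma$ has
ping-pong generators. Then $X$ has a causal vector field if and only if
$\chi(X)=0$.}

\bigskip

\noindent
{\bf Theorem B. } {\em Suppose that $n\ge7$ and $\Gamma=\Z^k$ with
$k\ge1$. Then $X$ has a causal vector field if and only if every
$\Delta_j$ is stepwise monic. The condition is necessary in all
dimensions.}

\bigskip

Some hypothesis of nonamenability is needed in Theorem A. A standard
F{\o}lner argument gives:

\begin{proposition}
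\label{prop:amenable}
If $\Gamma$ is amenable and $X$ has a causal vector field, then all
$L^2$-Betti numbers of $X$ vanish.
\end{proposition}

\begin{corollary}
Let $\Gamma$ be a finitely presented linear group and let $n\ge5$. Then
$\Gamma$ is virtually solvable if and only if some closed $n$-manifold
with fundamental group $\Gamma$ and $\chi=0$ has no causal vector
field.
\end{corollary}

\begin{proof}
If $\Gamma$ is not virtually solvable, apply Theorem A. Otherwise take
the boundary of a neighborhood in $\R^{n+1}$ of a presentation complex.
Sum it with at least one copy of $S^2\times S^{n-2}$, and with copies
of $S^3\times S^{n-3}$, so that $\chi=0$. The second $L^2$-Betti number
is positive, and Proposition~\ref{prop:amenable} applies.
\end{proof}

\begin{example}
The connected sum of a K3 surface with twelve copies of $S^1\times S^3$
has a causal vector field. Its signature and its first $L^2$-Betti
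number are nonzero. Either fact prevents all of its finite covers from
fibering over the circle, the second by a theorem of L\"uck
\cite{lueck}.
\end{example}

\begin{example}
Every closed negatively curved manifold of odd dimension at least five
has a causal vector field. Even in constant curvature, the existence of
a nonsingular closed 1-form on a finite cover is only conjectural
\cite{kielak}. Theorem A also applies to the closed manifolds covered
by $SL_3(\R)/SO(3)$, whose finite covers all have $b_1=0$.
\end{example}

\begin{example}
Given $0\ne\Delta\in\Z[t^{\pm1}]$, attach a 3-cell to $S^1\vee S^2$
along $\Delta$, and let $X$ be the boundary of a neighborhood of this
complex in $\R^{n+1}$, with $n\ge7$. Its nontrivial Alexander
polynomials are $t-1$, $\Delta(t)$ and $\Delta(t^{-1})$. For
$\Delta=2-5t+2t^2=(1-2t)(2-t)$, the manifold does not fiber but has a
causal vector field. For $\Delta=2-3t+2t^2$ it has none, although its
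$L^2$-Betti numbers vanish. In two variables a new phenomenon appears:
$(1-2x)(1-2x^{-1})-3y$ is irreducible and stepwise monic, but no vertex
of its Newton polygon has coefficient $\pm1$.
\end{example}

\begin{remark}
When $\chi(X)=0$ and $n\ge4$, Wilson \cite{wilson} found nonsingular
flows with no closed orbits, and Asimov \cite{asimov} found nonsingular
Morse--Smale flows. Both theorems hold for simply connected manifolds,
so neither controls causality. Fried \cite{fried} related torsion to
closed orbits for flows with a cross-section, among others, and
\cite{fklz} studies when a flow has a Lyapunov 1-form. For the
causality of coverings of compact Lorentz manifolds see
\cite{sanchez}. The contrast between Theorem A and
Proposition~\ref{prop:amenable} is in the spirit of Block and
Weinberger \cite{bw}, who push obstructions to infinity in nonamenable
spaces. Here this has to be done equivariantly.
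\end{remark}

\subsection{Idea of the proofs}

Two critical points of adjacent index are normally cancelled along a
flow line joining them. For Theorem A we cancel two critical points on
the \emph{same level}, with no flow line between them. We join them by
a path in the level set and add a loop at each end. A three dimensional
neighborhood of this graph is a genus two handlebody. The same
handlebody, with the same entering and exiting regions, can be built
from the geodesic flow of a pair of pants. Exchanging one flow for the
other removes both zeroes, and the new $\eps$-loops are nontrivial
words in the two loops. It remains to find a Morse function whose
critical points all occur in such pairs.

For Theorem B, a cellular approximation to the time one map shows that
the homology of $\tilde X$ is annihilated by an element of $S$.
Conversely, we cut $X$ into cobordisms with handles of two indices,
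whose incidence matrices allow us to cancel the handles without
creating a contractible cycle. A priori the last cobordism carries a
further torsion obstruction in $SK_1(S^{-1}R)$. We show that this group
is zero.

\section{Proof of Theorem A, I: preparation}
\label{sec:prep}

\subsection{Locating $\eps$-loops}
\label{sec:locating}

A {\bf sutured manifold} is a compact manifold $B$ with corners whose
boundary is divided into a bottom $\partial_-B$, a top $\partial_+B$,
and a side $\partial_vB\cong\partial(\partial_-B)\times[0,1]$. A
cobordism is a sutured manifold with no side. A vector field is
{\bf adapted} if it points in along the bottom, points out along the
top, and is tangent to the side, where every orbit runs from bottom to
top. For $B\subset X$, the word ``causal'' will always refer to
nullhomotopy in $X$.

Adapted fields on stacked cobordisms can be joined along flow collars.
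For small $\eps$ an $\eps$-loop cannot cross an interface, since it
could not cross back. Thus \emph{a stack of cobordisms with causal
adapted fields has a causal adapted field.}

Let $\mc R(V)$ be the set of limits of points on $\eps$-loops as
$\eps\to0$. This is Conley's chain recurrent set \cite{conley}. By
compactness, any neighborhood of $\mc R(V)$ contains all $\eps$-loops
once $\eps$ is small. Viewing loops as periodic maps on $\R$ and using
the Arzel\`a--Ascoli theorem, we see that $\mc R(V)$ is a union of
{\bf complete} orbits, meaning orbits defined for all time.

\begin{lemma}
\label{lem:lyapunov}
Suppose that $F$ is a smooth function with $VF\ge0$, taking finitely
many values on $Z=\{VF=0\}$. Then $\mc R(V)\subset Z$.
\end{lemma}

\begin{proof}
If $x\in\mc R(V)\setminus Z$, the orbit of $x$ soon crosses a level
$F^{-1}(c)$ disjoint from $Z$. For small $\eps$, so does any
$\eps$-loop passing near $x$. But $VF$ has a positive lower bound on
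this level, so the loop can cross it in only one direction, which is
absurd.
\end{proof}

\subsection{A flow on the genus two handlebody}

Let $A_1$ and $A_2$ be annuli. Join the product sutured manifolds
$A_1\times[0,1]$ and $A_2\times[0,1]$ by a solid tube running from a
disc in the \emph{top} of the first to a disc in the \emph{bottom} of
the second, and declare the wall of the tube to be part of the side.
Call the resulting sutured manifold $\mc B$. Its fundamental group is
freely generated by the cores of $A_1$ and $A_2$, joined through the
tube.

\begin{proposition}
\label{prop:model}
There is an adapted vector field on $\mc B$ none of whose $\eps$-loops
is nullhomotopic in $\mc B$, for small $\eps$.
\end{proposition}

\begin{proof}
\emph{Construction.} Let $P$ be the closed 1-neighborhood of the convex
core in a complete hyperbolic pair of pants with three funnels. Its
boundary circles $c_1,c_2,c_3$ are strictly convex. The geodesic flow
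on the unit tangent bundle of $P$ is transverse to the boundary except
along the six circles of vectors tangent to $\partial P$. Near these
circles the orbits are short chords. Delete all orbits shorter than a
small fixed length. What remains is a sutured manifold
$T\cong P\times S^1$ on which the geodesic flow is adapted. Each
boundary torus consists of a bottom annulus, a top annulus and two side
annuli, and the fiber $S^1$ crosses each annulus once.

Take a product flow on $A\times[0,1]$, with $A$ an annulus, and glue its
two sides to the two side annuli over $c_3$, matching orbits. The
result $Y_0$ has a closed torus in its bottom and another in its top.
Isotope a fiber over $c_3$ so that it crosses the side annuli along
orbits. Choose an arc $\lambda$ across $A$ such that
$\lambda\times[0,1]$ joins these two orbits. The bottom arc of the fiber
together with $\lambda\times\{0\}$ is a simple closed curve in the
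bottom torus, and likewise at the top. Cap off the two tori by solid
tori having these curves as meridians. On the solid tori use the fields
$\partial_\theta+r\partial_r$ and $\partial_\theta-r\partial_r$
respectively, where $\theta$ is the coordinate along the core.

We obtain a sutured manifold $Y$ with an adapted field. The three
pieces added to $T$ form one solid torus, whose meridian is the fiber.
So $Y$ is $P\times S^1$ with the fibers over $c_3$ collapsed, and
$\pi_1(Y)=\pi_1(P)$.

\emph{The $\eps$-loops of $Y$ are essential.} For small $\eps$, such a
loop lies in one of the two solid tori or in $Y_0$. In a solid torus,
$\theta$ increases along the loop, so the loop represents a nonzero
power of $c_3$. In $Y_0$, all complete orbits lie over the convex core,
so we may assume that the loop lies in $T$. If it were nullhomotopic in
$Y$, it would lift to an $\eps$-loop in the unit tangent bundle of the
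hyperbolic plane. In the hyperboloid model, write a unit tangent vector
as $(x,v)$, and consider the time coordinate $v_0$ of $v$. Its
derivative along the geodesic flow is $x_0\ge1$, and its gradient in
the Sasaki metric has norm at most $\sqrt2\,x_0$. For small $\eps$ it
would therefore increase strictly along the lifted loop, a
contradiction.

\emph{Identification with $\mc B$.} Let $\gamma$ be the shortest
geodesic from $c_2$ to $c_1$, viewed as an orbit in $Y$. Remove a thin
open flow tube around $\gamma$. We claim that the resulting sutured
manifold is $\mc B$. This will finish the proof, because a loop which
is essential in $Y$ is essential in any subset of $Y$.

Choose an arc in $P$ from $c_3$ to itself which separates $c_1$ from
$c_2$ and crosses $\gamma$ once. Its preimage in $Y$ is a 2-sphere (as
in \cite{heil}), cutting $Y$ into pieces $Y_1$ and $Y_2$. The part of
$P$ under $Y_i$ is an annulus $c_i\times[0,1]$ with a half-disc removed
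along the boundary circle over which the fibers are collapsed. So $Y_i$
is the solid torus $c_i\times D^2$ minus a ball centered on the core.
The annuli in its boundary torus are longitudinal, so this solid torus
is the sutured manifold $A_i\times[0,1]$.

In these coordinates $\gamma\cap Y_i$ is a radial arc from the ball to
the boundary. It ends on the top for $i=1$ and begins on the bottom for
$i=2$. Removing the ball and the tube thus only makes a dent in the top
of $A_1\times[0,1]$, and a dent in the bottom of $A_2\times[0,1]$. The
two pieces are glued along the floors of the dents, and the walls of
the dents form the new side annulus. This is $\mc B$.
\end{proof}

\section{Proof of Theorem A, II: removing critical points}
\label{sec:remove}

In this section $n\ge4$. Gradient-like vector fields increase the
function.

\subsection{Two critical points on one level}

Let $W\subset X$ be an $n$-dimensional cobordism with a Morse function
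$f$ that has just two critical points $p$ and $q$. Suppose that they
have indices $j$ and $j+1$, where $1\le j\le n-2$, and that both lie on
$L=f^{-1}(0)$. Put $L^\circ=L\setminus\{p,q\}$. Choose Morse
coordinates $(u,v)\in\R^3\times\R^{n-3}$ with
\[
f=-u_1^2+u_2^2+u_3^2+Q(v)\ \text{ near }p,\qquad
f=u_1^2-u_2^2-u_3^2+Q(v)\ \text{ near }q,
\]
where $Q=\sum\pm v_i^2$ has $j-1$ minus signs. In each chart
$L\cap\{v=0\}$ is a double cone, with two {\bf nappes}. A
{\bf crossing path} is a path in $L$ which enters $p$ along one nappe,
leaves along the other, continues in $L^\circ$, and then passes through
$q$ in the same way.

\begin{proposition}
\label{prop:cancel}
Suppose there are a crossing path $w$, and loops $a,b$ in $L^\circ$
based at its initial and terminal points, such that $a$ and $wbw^{-1}$
are a free pair in $\Gamma$. Then $W$ has a causal adapted field.
\end{proposition}

\begin{proof}
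\emph{Step 1: reduction to three dimensions.} Replacing $a$ and $b$ by
their squares, we may assume that they preserve orientation. Since
$\dim L\ge3$, we may assume that $a\cup w\cup b$ is an embedded graph.
Thicken it to a surface $\Sigma\subset L$ with two nodes, which agrees
with the double cones near $p$ and $q$. We can do this so that $\Sigma$
consists of an annulus $A_1$ around $a$, a disc $D$, and an annulus
$A_2$ around $b$, with $D$ touching $A_1$ at $p$ and $A_2$ at $q$.

The coordinates $v$ frame the normal bundle of $\Sigma$ in $L^\circ$
near the nodes. After possibly changing the sign of $v_1$ at $q$, there
is no orientation obstruction, and the framing extends over $\Sigma$.
So $v$ extends to a map from a neighborhood of $\Sigma$ in $W$ to
$\R^{n-3}$, vanishing on $\Sigma$, such that $(f,v)$ is a submersion
along $\Sigma\setminus\{p,q\}$. Put $B=v^{-1}(0)$ and $f_0=f-Q(v)$.

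Choose vector fields $E_i$ near $\Sigma$ with $E_if_0=0$ and
$E_iv_l=\delta_{il}$, equal to $\partial/\partial v_i$ near $p$ and $q$.
After shrinking $B$, the time one flows of the fields $\sum c_iE_i$,
for constants $|c|\le\rho$, identify a neighborhood of $\Sigma$ with
$B\times\{|v|\le\rho\}$. In these coordinates
\[
f(x,v)=f_0(x)+Q(v).
\]
Let $V_0$ be gradient-like for $f_0$ on $B$, and let
$\xi=\frac12\nabla Q$, so that $\xi Q=2|v|^2$. Shrinking once more, we
can choose a gradient-like field $V$ for $f$ which equals $V_0+\xi$ on
this neighborhood.

\emph{Step 2: inserting the model.} For small $\delta$, let
$B_\delta\subset B$ be the union of the $V_0$-orbit segments in
$\{|f_0|\le\delta\}$ which meet $\Sigma$ or converge to $p$ or $q$. This
sutured manifold is obtained from $(A_1\sqcup D\sqcup A_2)\times[0,1]$
by adding two 1-handles. The first, corresponding to $p$, joins $A_1$
to $D$ on the top. The second, corresponding to $q$ seen upside down,
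joins $D$ to $A_2$ on the bottom. The two handles and $D\times[0,1]$
form a single tube, so $B_\delta\cong\mc B$. By hypothesis,
$\pi_1(B_\delta)\to\Gamma$ is injective.

Transport the field of Proposition~\ref{prop:model} to a field $V_1$ on
$B_\delta$. An adapted field defines product collars of the top, bottom
and side, and any two foliations of an annulus by spanning arcs are
isotopic. By uniqueness of collars, we may therefore assume after
rescaling that $V_1=V_0$ near $\partial B_\delta$. Extend $V_1$ by $V_0$
to all of $B$, and set
\[
V'=V+\kappa(v)(V_1-V_0),
\]
where $\kappa$ equals $1$ near $v=0$ and is supported in $|v|<\rho/2$.

\emph{Step 3: $V'$ is causal.} We flatten $f$ along $B_\delta$, using
three auxiliary functions. Let $\sigma:\R\to[-2\delta,2\delta]$ satisfy
$\sigma(t)=t$ for $|t|\le\delta$, $\sigma'(t)<1$ for $|t|>\delta$, and
$\sigma(t)=0$ for $|t|\ge2\delta$. Let $\eta$ be a $[0,1]$-valued
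function on $B\cap\{|f_0|\le2\delta\}$ which is constant along $V_0$,
equals $1$ exactly on $B_{2\delta}$, and is supported near
$B_{2\delta}$. Let $\beta(v)\in[0,1]$ be independent of $\delta$, equal
to $1$ for $|v|\le\rho/2$, and supported in $|v|<\rho$. Define
\[
F=f-\eta\,\beta\,\sigma(f_0).
\]
On $B_\delta\times\{|v|\le\rho/2\}$ we have $F=Q$, and so $V'F=2|v|^2$.
Everywhere else $V'=V$, and in the rest of our neighborhood
\[
V'F=\bigl(1-\eta\beta\sigma'(f_0)\bigr)V_0f_0+2|v|^2
-\eta\,\sigma(f_0)\,\xi\beta .
\]
The last term is $O(\delta)$ and vanishes for $|v|\le\rho/2$. Hence for
small $\delta$ we have $V'F\ge0$ on $W$, with equality exactly on
$B_\delta\times\{0\}$, where $F=0$.

By Lemma~\ref{lem:lyapunov}, $\mc R(V')$ lies in $B_\delta\times\{0\}$.
Since it consists of complete orbits, it misses
$\partial B_\delta\times\{0\}$. So for small $\eps$ every $\eps$-loop
lies in $B_\delta\times\{\kappa=1\}$, where $V'=V_1+\xi$. Its projection
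to $B_\delta$ is a $C\eps$-loop of $V_1$, for a fixed constant $C$.
This projection is essential in $B_\delta$, and hence in $X$.
\end{proof}

\subsection{Arranging the critical points in pairs}

We now prove Theorem A. Suppose that $\chi(X)=0$, and let
$g_1,\ldots,g_m$ be ping-pong generators. Embed two disjoint
handlebodies $N_\pm$ in $X$, each with one 0-handle and with 1-handles
representing $g_1,\ldots,g_m$. The cobordism $W'$ between
$\partial N_-$ and $\partial N_+$ is connected. So it has a Morse
function without critical points of index $0$ or $n$, with distinct
critical values arranged in order of index. Extend this function over
$N_-$, with the handles in the given order, and over $N_+$, with the
handles upside down and in the reverse order.

The 0-handle and the first 1-handle of $N_\pm$ form a disc bundle over
a circle representing $g_1$. By Definition~\ref{def:pingpong} with
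$i=2$, this element has infinite order. So the fields
$\partial_\theta\pm r\partial_r$ on these two bundles are causal. It
remains to treat the cobordism $W$ between them. The Morse function $f$
on $W$ has indices between $1$ and $n-1$, and as many of them are even
as odd, because $\chi(X)=0$.

All regular levels of $f$ on $W$ are connected, and the fundamental
groups of those in $W'$ map onto $\Gamma$. Indeed, the levels in
$N_\pm$ are boundaries of handlebodies. Each level in $W'$ is obtained
from $\partial N_-$ or from $\partial N_+$ by surgeries on spheres of
codimension at least two, and these preserve both properties.

Match the critical points of even index with those of odd index.
Consider a matched pair $x,y$ with indices $i<i'$, so that $f(x)<f(y)$.
Almost every gradient line crosses $W$ from bottom to top. In a thin
tube around such a line we can create a cancelling pair of critical
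points, of indices $l$ and $l+1$, with any prescribed increasing pair
of critical values. We create such pairs in disjoint tubes, as follows.
\begin{itemize}
\item If $i'=i+1$, create one pair, with values $f(x)$ and $f(y)$. Take
$l=i+1$ if $i\le n-3$, and $l=i-1$ if $i=n-2$.
\item If $i'\ge i+3$, create pairs with $l=i+1,i+3,\ldots,i'-2$. The
first begins at the value $f(x)$, the last ends at $f(y)$, and each of
the others begins where its predecessor ends, as does the last. Choose
the intermediate values to be regular values in $f(W')$ that are not
used elsewhere.
\end{itemize}
In every case $1\le l\le n-2$; this uses $n\ge4$. So each regular level
changes only by connected sum with connected manifolds, and the
properties in the previous paragraph persist. Each critical level $L$
now contains exactly two critical points, of indices $j$ and $j+1$ with
$1\le j\le n-2$.

We check the hypothesis of Proposition~\ref{prop:cancel} for $L$. The
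manifold $L^\circ$ is the complement of two spheres of codimension at
least two in an adjacent regular level, namely the level below if
$j\le n-3$, and the level above if $j=n-2$. Hence $L^\circ$ is
connected, and the image $H$ of its fundamental group in $\Gamma$ is
that of this adjacent level. In particular a crossing path $w$ exists,
and we join its ends to a base point in $L^\circ$.

If $L$ comes from a level in $W'$, then $H=\Gamma$, and suitable $a$
and $b$ exist because $\Gamma$ contains a free pair. Suppose next that
$L$ is the level of the handle $g_i$ of $N_-$. Then $j=1$ and
$H\supset\langle g_1,\ldots,g_{i-1}\rangle$. Passing through $p$ means
running over that handle. The passage through $q$ can be pushed into
$L^\circ$, since the link $S^1\times S^{n-3}$ of $q$ in $L$ is
connected. Thus $w\in Hg_i^{\pm1}H$. Definition~\ref{def:pingpong} now
supplies $a$ and $b$, after conjugating them in $H$, and interchanging
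them if the exponent is $-1$. The levels in $N_+$ are handled in the
same way, upside down.

So $W$ is a stack of cobordisms with causal adapted fields, and Theorem
A is proved. \qed

\begin{remark}
If $\chi(X)\ne0$, we can leave $|\chi(X)|$ critical points unmatched.
The same proof then gives a vector field with exactly $|\chi(X)|$
zeroes, all hyperbolic, whose nullhomotopic $\eps$-loops converge to
the zeroes as $\eps\to0$. For such fields the Morse inequalities thus
reduce to the Poincar\'e--Hopf bound.
\end{remark}

\section{The obstructions}
\label{sec:obstructions}

\begin{lemma}
\label{lem:discrete}
Suppose that $X$ has a causal vector field. Then for some triangulation
there is an equivariant chain map
$\Psi:C_*(\tilde X)\to C_*(\tilde X)$, equivariantly chain homotopic to
the identity, with the following property. The graph on the simplices
of $\tilde X$ with an arrow $\sigma\to\sigma'$ whenever $\sigma'$ occurs
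in $\Psi\sigma$ has no directed cycle.
\end{lemma}

\begin{proof}
Let $\psi$ be the time one map of the lifted flow. There is $\delta>0$
for which no periodic sequence $(x_i)$ in $\tilde X$ satisfies
$d(\psi(x_i),x_{i+1})\le\delta$. For otherwise we could bend the orbit
segments slightly to obtain nullhomotopic $\eps$-loops for all $\eps$.
Take a triangulation of $X$ of mesh $\mu$. Let $\Psi$ be a subdivision
map followed by an equivariant simplicial approximation to $\psi$. If
$\sigma\to\sigma'$, the barycenters satisfy
$d(\psi(x_\sigma),x_{\sigma'})\le(\op{Lip}(\psi)+2)\mu$, which is less
than $\delta$ for small $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amenable}]
We use the dimension count of Cheeger and Gromov \cite{cg}. Let $K$ be
the kernel of $1-\Psi$ on $\ell^2$ chains of degree $j$. For a finite
set $E\subset\Gamma$, let $\Pi$ be the projection onto the span of the
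$E$-translates of fixed lifts of the $j$-simplices. Taking the trace of
$\Pi$ times the projection onto $K$ gives
$|E|\dim_\Gamma K\le\dim\Pi K$. For $z\in K$ we have
\[
(1-\Pi\Psi\Pi)\,\Pi z=\Pi\Psi(1-\Pi)z .
\]
By Lemma~\ref{lem:discrete}, $\Pi\Psi\Pi$ is nilpotent. So $\dim\Pi K$
is at most the rank of $\Pi\Psi(1-\Pi)$, which is $o(|E|)$ along a
F{\o}lner sequence. Hence $K=0$. Since $\Psi$ is chain homotopic to the
identity, $1-\Psi$ then injects the $\ell^2$ cycles into the $\ell^2$
boundaries. So the cycles and the closure of the boundaries have the
same von Neumann dimension.
\end{proof}

For the rest of this section and the next, $\Gamma=\Z^k$. To a square
matrix $N$ over $R$ we associate a directed graph, with one edge
$i\to l$ labeled $g$ for each $g$ in the support of $N_{il}$.

\begin{definition}
The matrix $I-N$ is {\bf causal} if no closed directed walk of positive
length has labels with product $1$. Two square matrices are
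{\bf equivalent} if they are related by adding or deleting identity
blocks, elementary row and column operations, and multiplying rows or
columns by elements of $\pm\Gamma$. A matrix is {\bf good} if it is
equivalent to a causal one.
\end{definition}

\begin{proof}[Proof of necessity in Theorem B]
By Lemma~\ref{lem:discrete}, the matrix $I-\Psi_j$ of $1-\Psi$ on
$C_j(\tilde X)$ is causal. So $\det(I-\Psi_j)\in S$ by
Lemma~\ref{lem:det}. Since $\Psi$ induces the identity on homology, the
Cayley--Hamilton theorem shows that this determinant annihilates
$H_j(\tilde X)$. Lemma~\ref{lem:order} gives $\Delta_j\in S$.
\end{proof}

\section{Proof of Theorem B (existence)}
\label{sec:existence}

\subsection{Cancelling along a matching}

\begin{lemma}
\label{lem:matching}
Let $W\subset X$ be a cobordism with a Morse--Smale gradient-like field
$V$ whose zeroes are $p_1,\ldots,p_r$, of index $j$, and
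$q_1,\ldots,q_r$, of index $j+1$. Let $G$ be the finite directed graph
formed by the zeroes and the flow lines between them. Suppose there are
edges $\gamma_i$ from $p_i$ to $q_i$ such that, once the $\gamma_i$ are
collapsed, no closed directed walk of positive length in $G$ is
nullhomotopic in $X$. Then $W$ has a causal adapted field.
\end{lemma}

\begin{proof}
We use the local part of the cancellation argument in
\cite[\S5]{milnor}. After a small change of $V$ which does not affect
$G$, there are coordinates near each $\gamma_i$ in which
\[
V=(h(x_1),-x_2,\ldots,-x_{j+1},x_{j+2},\ldots,x_n),
\]
where $h$ is positive on $(0,1)$ and negative outside $[0,1]$. Let $O$
be a regular neighborhood of $G$. On each edge other than the
$\gamma_i$, choose a cross-sectional disc of $O$ transverse to $V$. Let
$U\subset\op{int}O$ be a compact neighborhood of
$\bigcup\overline{\gamma_i}$ which lies in these charts and misses the
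discs.

If $U'\subset U$ is a sufficiently small open neighborhood of
$\bigcup\overline{\gamma_i}$, then:
\begin{description}
\item{($*$)} Every $V$-orbit segment with both ends in $U'$ lies in
$\op{int}O$, and either lies in $U$ or crosses one of the discs.
\end{description}
Indeed, as $U'$ shrinks, such segments subconverge to a possibly broken
trajectory with ends on $\bigcup\overline{\gamma_i}$. Such a trajectory
either lies in one $\overline{\gamma_i}$ or is the whole of another
edge of $G$.

Change the first component of $V$ inside $U'$ so that it becomes
negative along the $x_1$-axis. The new field $V'$ has no half-orbit
contained in $U$. For along such a half-orbit $x_2,\ldots,x_n$ would
tend to zero, and then $x_1$ would be unbounded. A complete orbit of
$V'$ returns to $U'$ at arbitrarily large positive and negative times.
By ($*$), it therefore lies in $\op{int}O$ and crosses a disc.

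By compactness, for small $\eps$ each $\eps$-loop of $V'$ also lies in
$O$ and crosses a disc, and all of its crossings are positive. So it is
homotopic to a closed directed walk of positive length in the collapsed
graph.
\end{proof}

Call a cobordism $W\subset X$ {\bf full} if $\partial_-W$, $\partial_+W$
and $W$ are connected and their fundamental groups map isomorphically
to $\Gamma$. We use three facts about full cobordisms of dimension at
least six, from the proof of the s-cobordism theorem \cite{kervaire}.
There is a handle decomposition with indices between $2$ and $n-2$. In
this range, stabilizations and elementary changes of basis of the
handle complex over $R$ are realized by cancelling pairs and handle
slides. Finally, the Whitney trick removes any two intersection points
of an attaching sphere with a belt sphere of the preceding index which
have the same group element and opposite signs.

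\begin{corollary}
\label{cor:good}
Let $n\ge7$ and $2\le j\le n-3$. If a full cobordism has handles of
indices $j$ and $j+1$ only, and its incidence matrix is good, then it
has a causal adapted field.
\end{corollary}

\begin{proof}
By the facts just recalled, we can arrange that the matrix is causal,
say $I-N$, and that the flow lines correspond to its terms without
cancellation. No diagonal entry of $N$ has a constant term, so $I$
accounts for exactly one flow line $\gamma_i$ for each $i$. Apply
Lemma~\ref{lem:matching}.
\end{proof}

\subsection{The two ends}

Assume now that $n\ge7$ and that every $\Delta_j$ lies in $S$. By
Lemma~\ref{lem:order}, some element of $S$ annihilates $H_*(\tilde X)$.

\begin{lemma}
\label{lem:ends}
There is a decomposition $X=N_-\cup W\cup N_+$ into stacked cobordisms
such that $N_\pm$ have causal adapted fields, $W$ is full, and
$H_*(W,\partial_-W;R)$ is annihilated by an element of $S$.
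\end{lemma}

\begin{proof}
We first build a 3-complex $K$, with a map $K\to X$ inducing an
isomorphism on $\pi_1$, by attaching {\bf blocks}. A block consists of
cells of two adjacent dimensions whose incidence, counted without
cancellation, is a causal matrix.

Let $t,x_2,\ldots,x_k$ be a basis of $\Gamma$. Begin with a circle $t$,
and add for each $i$ a 1-cell $x_i$ and a 2-cell along $[t,x_i]$. These
are blocks with matrix $1-t$. For each pair $i<l$ we would like to add a
2-cell along $[x_i,x_l]$, and the 3-cell of the torus on $t,x_i,x_l$,
again with matrix $1-t$. However, once the 2-cell is mapped to $X$, the
attaching map of the 3-cell gives a class
$z\in\pi_2(X)=H_2(\tilde X)$ which need not vanish.

To correct this, choose $s\in S$ with $sz=0$. By Lemma~\ref{lem:good},
$R/(s)$ is the cokernel of a causal matrix. Before adding the two
cells, attach a block of 2-spheres and 3-cells with that matrix, and
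map it to $X$ by means of the homomorphism $R/(s)\to\pi_2(X)$ sending
$1$ to $z$. Some combination of the new spheres maps to $z$. Subtract
it from the attaching map of the 3-cell of the torus. The map to $X$
now extends over that cell, and its incidence with the commutator
2-cell is still $1-t$. Doing this for all $i<l$ gives $K$.

Next we thicken $K$, block by block, to a handlebody $N_-\subset X$ with
the same geometric incidences within each block. Suppose the lower
handles of a block have been attached. In the attaching sphere of each
upper cell, send the discs covering the lower cells to parallel copies
of the cores of their handles. The rest of the sphere has dimension at
most two. By general position it can be pushed into the boundary of the
previous handlebody, away from the new handles, and the sphere can be
embedded. Since $3+3<n$, the cell itself can then be embedded in the
complement of the handlebody, where we thicken it to a handle. The
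lower cells of the next block are treated in the same way, with no
incidences to control.

By Lemma~\ref{lem:matching}, $N_-$ has a causal adapted field. Let
$N_+$ be a disjoint copy, with the field reversed, and let $W$ be the
complement. The spines of $N_\pm$ have codimension at least four, so
$W$ is full. By Lemma~\ref{lem:det}, and because $S$ is invariant under
$g\mapsto g^{-1}$, the handle complexes of $N_-$ and of
$(N_+,\partial N_+)$ become acyclic over $S^{-1}R$. So does the chain
complex of $X$, and hence so does that of $(W,\partial_-W)$.
\end{proof}

\subsection{The middle}

It remains to find a causal adapted field on $W$. Its handles have
indices between $j$ and $n-2$, where initially $j=2$.

Suppose that $j\le n-4$. Let $b=(b_1,\ldots,b_r)$ be the $j$-handles.
They are cycles, so $sb_i=\partial z_i$ for some $s\in S$ and some
chains $z_i$. Create $r$ cancelling pairs of indices $j+1$ and $j+2$,
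and slide the $i$th new $(j+1)$-handle over $z_i$. The $j$-handles and
the new $(j+1)$-handles form a cobordism at the bottom of $W$ with
matrix $sI$. Its indices are at most $n-3$, so both it and its
complement are full. By Lemma~\ref{lem:good} and
Corollary~\ref{cor:good}, it has a causal adapted field. The complement
has no $j$-handles, and its relative homology is still annihilated by
an element of $S$. We replace $W$ by this complement and repeat.

We are left with $(n-3)$-handles $b$ and $(n-2)$-handles $a$, where
$\partial a=Ab$ and the matrix $A$ is invertible over $S^{-1}R$. By
Lemma~\ref{lem:multiple}, after stabilizing there is $s\in S$ such that
$sA$ is good. For each $b_i$ create a cancelling pair $u_i,w_i$ of
indices $n-4$ and $n-3$, with $\partial w_i=u_i$. Slide handles so as to
replace $b$ by $b'=b+sw$. Then
\[
\partial b'=su,\qquad \partial a=Ab'-sAw.
\]
So $W$ is a stack of two full cobordisms. The first has handles $u,b'$
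and matrix $sI$, and the second has handles $w,a$ and matrix $-sA$.
Corollary~\ref{cor:good} applies to both, and Theorem B is proved. \qed

\section{Conclusion}
\label{sec:conclusion}

The results above do not classify all closed manifolds with causal
vector fields. Three gaps remain.

\paragraph{Other fundamental groups.}
We do not know whether Theorem A holds for every group containing a
free pair. The stronger hypothesis was used only to absorb the handles
which generate $\Gamma$. For amenable groups other than $\Z^k$ we have
only the necessary condition of Proposition~\ref{prop:amenable}. A
common generalization of our two theorems should involve torsion over
the ring obtained from $\Z[\Gamma]$ by inverting all causal matrices.

\paragraph{Low dimensions.}
Our proof of existence in Theorem B does not cover $n\le6$, and the
pairing argument for Theorem A breaks down when $n=3$. We do not know
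which closed hyperbolic 3-manifolds have causal vector fields.

\paragraph{Stronger conditions on the flow.}
Our flows have attracting and repelling orbits, and we do not claim
that their orbits are quasigeodesics. It would be interesting to know
which obstructions return if the flow must preserve volume, or if the
Lorentz metric on $\tilde X$ must be globally hyperbolic.

\appendix

\section{The algebra of stepwise monic polynomials}

Here $\Gamma=\Z^k$. A polynomial or matrix is {\bf $\phi$-positive} if
$\phi$ is positive on its support.

\begin{lemma}
\label{lem:saturated}
Every divisor of an element of $S$ lies in $S$.
\end{lemma}

\begin{proof}
We use induction over the rules of Definition~\ref{def:S}. The units of
$R$ are $\pm\Gamma$. By unique factorization, a divisor of $ss'$ is a
divisor of $s$ times a divisor of $s'$. Finally, if $u$ divides $s$,
then $\op{in}_\phi(u)$ divides $\op{in}_\phi(s)$.
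\end{proof}

\begin{lemma}
\label{lem:det}
If $I-N$ is causal, then $\det(I-N)\in S$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. The determinant is the product
of those of the strongly connected components, so assume that the graph
is strongly connected and has an edge. Let $C\subset\R^k$ be the cone
generated by the classes of the simple directed cycles.

The cone $C$ is not a linear subspace. Otherwise, let $w$ be a closed
walk through all the vertices. The negative of its class would be a
nonnegative rational combination of classes of simple cycles. Splicing
these cycles into a multiple of $w$ would give a closed walk with
trivial class.

So some $\phi$ is nonnegative and not identically zero on $C$. Let
$d(i)$ be the least value of $\phi$ on a walk from a fixed vertex to
$i$. Each edge $i\to l$ with label $g$ satisfies
$\phi(g)+d(i)-d(l)\ge0$, and equality fails for some edge. Let $N_0$
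consist of the terms of $N$ for which equality holds. Expanding over
cycles shows that $\det(I-N_0)$ is supported in $\ker\phi$, and that it
differs from $\det(I-N)$ by a $\phi$-positive polynomial. By induction
$\det(I-N_0)\in S$. In particular it is nonzero, so it is the initial
form of $\det(I-N)$.
\end{proof}

\begin{lemma}
\label{lem:good}
Block sums and products of good matrices are good. Every $s\in S$ is
good as a $1\times1$ matrix.
\end{lemma}

\begin{proof}
A block triangular matrix with good diagonal blocks is good, since no
closed walk uses the off-diagonal block. A product $AA'$ is equivalent
to $\left(\begin{smallmatrix}A&0\\-I&A'\end{smallmatrix}\right)$. This
proves the first statement.

For the second we prove a stronger claim, by induction over the rules
of Definition~\ref{def:S}. The claim is that if a monomial multiple of
$s$ is supported in a direct summand $\Gamma'$ of $\Gamma$, then this
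multiple is good over $\Z[\Gamma']$. Rule (i) is clear. For rule (ii),
comparing Newton polytopes shows that both factors are supported in
cosets of $\Gamma'$, and the first statement applies.

For rule (iii), multiply by an element of $\Gamma'$ so that $s=s_0+s_+$,
where $s_0=\op{in}_\phi(s)$ is supported in
$\Gamma''=\Gamma'\cap\ker\phi$ and $s_+$ is $\phi$-positive. By
induction, operations over $\Z[\Gamma'']$ turn a stabilization of $s_0$
into a causal matrix $I-N_0$. The same operations turn the
stabilization of $s$ into $I-N_0-N_+$, with $N_+$ being
$\phi$-positive. A closed walk with trivial class cannot use an edge of
$N_+$, so this matrix is causal.
\end{proof}

The valuation argument in the next lemma comes from the theory of
Bieri, Strebel and Groves \cite{bg}.

\begin{lemma}
\label{lem:order}
\begin{description}
\item{(a)} Every prime $\mathfrak p\subset R$ of height at least two
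contains an element $1+s_+$, where $s_+$ is $\phi$-positive for some
surjection $\phi:\Gamma\to\Z$.
\item{(b)} A finitely generated $R$-module is annihilated by an element
of $S$ if and only if its order lies in $S$.
\end{description}
\end{lemma}

\begin{proof}
(a) Let $\phi:\Gamma\to\R$ be injective, and let $\mathbb K$ be the
fraction field of $R/\mathfrak p$. The $\phi$-positive polynomials map
to an ideal in the subring of $\mathbb K$ generated by
$\{g:\phi(g)\ge0\}$. If this ideal is proper, then Chevalley's extension
theorem gives a valuation of $\mathbb K$ which is positive on every $g$
with $\phi(g)>0$. Its value group contains $\Gamma$, so has rational
rank at least $k$. But the rational rank is at most the transcendence
degree of $\mathbb K$ over its prime field, plus one in characteristic
zero. This bound equals $\dim R/\mathfrak p\le k-1$. So the ideal
contains $1$, which gives the desired element. Finally, perturb $\phi$
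to a rational homomorphism and rescale.

(b) If $s\in S$ annihilates the module, then the order is nonzero and
its prime factors divide $s$, so Lemma~\ref{lem:saturated} applies.
Conversely, if the order lies in $S$, then each minimal prime of the
support meets $S$. This follows from Lemma~\ref{lem:saturated} in height
one, and from (a) in greater height. A product of powers of these
primes annihilates the module.
\end{proof}

Groups $SK_1$ of similar localizations obstruct the existence of
Morse--Smale diffeomorphisms \cite{fs,grayson}. In our setting there is
no such obstruction.

\begin{lemma}
\label{lem:multiple}
We have $SK_1(S^{-1}R)=0$. Consequently, if a square matrix $A$ over $R$
is invertible over $S^{-1}R$, then $s(A\oplus I)$ is good for some
$s\in S$ and some identity matrix $I$.
\end{lemma}

\begin{proof}
We use three standard facts \cite{weibel}. First, $K_0(\Z[\Z^l])=\Z$
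and $SK_1(\Z[\Z^l])=0$. Second, the group $SK_1$ of a commutative ring
is unchanged on dividing by an ideal in the Jacobson radical. Third,
for a multiplicative set $T$ in a regular domain $\Lambda$ there is an
exact sequence, natural in $T$,
\begin{equation}
\label{eqn:localization}
K_1(\Lambda)\to K_1(T^{-1}\Lambda)\stackrel{\partial}{\to}
K_0(\mc M_T)\to K_0(\Lambda),
\end{equation}
where $\mc M_T$ is the category of finitely generated $T$-torsion
modules.

Given a surjection $\phi:\Gamma\to\Z$, write $R=R_0[t^{\pm1}]$, where
$R_0=\Z[\ker\phi]$ and $\phi(t)=1$. Let $T=1+tR_0[t]\subset S$ and
$\Lambda=T^{-1}R_0[t]$. The element $t$ lies in the Jacobson radical of
$\Lambda$, so $SK_1(\Lambda)=SK_1(R_0)=0$. Apply
\eqref{eqn:localization} to the powers of $t$ in $\Lambda$. By
d\'evissage the third term is $K_0(R_0)=\Z$, generated by
$\partial[t]$. Hence $K_1(T^{-1}R)$ is generated by units.

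The group $K_0(\mc M_S)$ is generated by the classes of
$R/\mathfrak p$, for primes $\mathfrak p$ meeting $S$. If
$\mathfrak p$ has height one, it is generated by some $s\in S$, and the
class is $\partial[s]$. Otherwise $\mathfrak p$ meets one of the sets
$T$, by Lemma~\ref{lem:order}(a). Since $R/\mathfrak p$ has rank zero,
its class then comes from $K_1(T^{-1}R)$, and so again from a unit. By
\eqref{eqn:localization}, $K_1(S^{-1}R)$ is generated by units, which is
the first assertion.

Now $\det A\in S$ by Lemma~\ref{lem:saturated}. So a stabilization of
$A$ is the product of $\op{diag}(\det A,1,\ldots,1)$ and elementary
matrices $E=I+(r/s)e_{il}$, with $r\in R$ and $s\in S$. For each of
these we have
\[
sE=D\,(I+re_{il})\,D',
\]
where $D'$ is diagonal with $s$ in place $i$ and $1$ elsewhere, and
$D=s(D')^{-1}$. Lemma~\ref{lem:good} finishes the proof.
\end{proof}

\section{Ping-pong generators}

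\begin{lemma}
\label{lem:pingpong}
A finitely generated group $\Gamma$ has ping-pong generators in each of
the following cases:
\begin{description}
\item{(a)} $\Gamma$ acts isometrically on a geodesic Gromov hyperbolic
space with two independent loxodromic elements, that is, two with
disjoint fixed point sets at infinity.
\item{(b)} $\Gamma$ is linear over a field and not virtually solvable.
\item{(c)} Some quotient of $\Gamma$ has ping-pong generators.
\end{description}
\end{lemma}

\begin{proof}
(a) Large powers of two independent loxodromic elements are a free
pair. Let $g_1$ be loxodromic, and let $g_2$ be a large power of a
loxodromic element independent of it. Then $g_1$ and $g_2g_1g_2^{-1}$
are independent, and $\langle g_1,g_2\rangle$ contains infinitely many
pairwise independent loxodromic elements. For any $g\in\Gamma$, one of
these is independent of $gg_1g^{-1}$. So we can complete $g_1,g_2$ to a
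generating set in any way.

(b) The proof of the Tits alternative \cite{tits} provides a normal
subgroup $\Gamma_0$ of finite index, an irreducible representation of
$\Gamma_0$ of dimension at least two over a local field with Zariski
connected image, and an element $g_1\in\Gamma_0$ such that $g_1$ and
$g_1^{-1}$ are proximal. Let $U$ be the set of $g\in\Gamma_0$ such that
$g$ and $g^{-1}$ both move the attracting points of $g_1^{\pm1}$ off the
two repelling hyperplanes. By irreducibility and connectedness, $U$ is
Zariski open and dense. For $g\in U$, large powers of $g_1$ and
$gg_1g^{-1}$ are a free pair.

Any two translates of $U$ meet, so $U$ generates $\Gamma_0$. We
therefore begin with $g_1$ and finitely many elements of $U$ which
generate $\Gamma_0$. Any further generators normalize $\Gamma_0$, which
contains a free pair, so they satisfy the required condition.

(c) A lift of a free pair is a free pair. Lift the generators of the
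quotient, and complete them to a generating set of $\Gamma$ by elements
of the kernel.
\end{proof}

\end{document}
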